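\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HX}{\mathcal{H}(X)}
\newcommand{\CX}{\mathcal{C}(X)}
\newcommand{\p}{\mathcal{P}}
\newcommand{\q}{\mathcal{Q}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\diam}{\operatorname{diam}}

\title{Symbolic Structure of Generic Maps of the Cantor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardes and Darji characterized the comeager conjugacy class of
homeomorphisms of the Cantor space in terms of finite digraphs called
dumbbells. We give a short, self-contained proof of their theorem. It rests
on the fact that the subshift of walks in a dumbbell is freely generated by a
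single walk. A factor map can therefore be lifted by choosing one preimage
per dumbbell, without classifying or amalgamating maps between dumbbells.
The same argument proves their theorem that the continuous self-maps of the
Cantor space also have a comeager conjugacy class.
\end{abstract}

\maketitle

\section{Introduction}

The group $\HX$ of homeomorphisms of the Cantor space $X=\{0,1\}^{\N}$ has a
comeager conjugacy class. This fact has been approached through model theory,
explicit constructions, finite graphs and symbolic dynamics. Our purpose is
to give a short proof of its graph theoretic form, which says exactly which
homeomorphisms belong to the class.

A dense conjugacy class was found by Glasner and Weiss \cite{GW} and by Akin,
Hurley and Kennedy \cite{AHK}, and a comeager one by Kechris and Rosendal
\cite{KR}. Akin, Glasner and Weiss \cite{AGW} constructed a member of the
comeager class, and Kwiatkowska \cite{Kw} obtained one as a projective
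Fra\"iss\'e limit. Existence also follows by combining Doucha's criterion
\cite{Do} with a theorem of Pavlov and Schmieding \cite{PS} on isolated
subshifts; another proof is given by Doucha, Melleray and Tsankov \cite{DMT}.
The description that concerns us is due to Bernardes and Darji \cite{BD}, and
we recall their terminology.

A \emph{partition} of $X$ is a finite partition into nonempty clopen sets,
and its \emph{mesh} is the largest diameter of a member. For a continuous
map $h:X\to X$ and a partition $\p$, the digraph $\gr(h,\p)$ has the members
of $\p$ as vertices, with an edge $a\to b$ when $h(a)$ meets $b$. Its
\emph{components} are taken without regard to the direction of the edges.
A \emph{balanced dumbbell with plate weight $n$} consists of two disjoint
cycles
$$
u_1\to\cdots\to u_n\to u_1,\qquad w_1\to\cdots\to w_n\to w_1,
$$
joined by a path $u_1\to v_1\to\cdots\to v_s\to w_1$ through $s\ge1$ further
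vertices, which form the \emph{bar}. Such a component of $\gr(h,\p)$
\emph{contains a left loop of $h$} if $h^n(a)=a$ for some nonempty clopen
$a\subset u_1$. A \emph{right loop} is defined in the same way with $w_1$ in
place of $u_1$. Let us call $\p$ \emph{$h$-regular of weight $n$} if all
components of $\gr(h,\p)$ are balanced dumbbells with plate weight $n$, each
containing a left and a right loop of $h$.

\begin{mainthm}[{\cite[Theorem 4.1]{BD}}]
Let $S$ consist of those $h\in\HX$ which satisfy the following condition.
\begin{itemize}
\item[(P)] For each $m\in\N$ there is an $h$-regular partition of mesh less
than $1/m$ whose weight is $q!$ for some positive multiple $q$ of $m$.
\end{itemize}
Then $S$ is comeager in $\HX$ and is a single conjugacy class.
\end{mainthm}

The difficult part is that any two elements of $S$ are conjugate. This does
not follow from the mere existence of a comeager class. The proof in
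\cite{BD} builds maps between finite digraphs. A fine dumbbell can lie over
the left cycle, the right cycle or the whole of a coarse one, and these three
types are counted separately. The bars are then lengthened, aligned and
equalized so that the required maps exist and commute. The same three cases
occur in the Lifting Lemma of \cite{AGW} and in the amalgamation of spirals
in \cite{Kw}.

We work with the walks in a dumbbell instead of its vertices, and two
observations replace this analysis. First, a walk that crosses the bar can be
sent to \emph{any} sequence that is eventually $n$-periodic in both
directions, and this choice determines a map on all walks
(Lemma~\ref{free}). The length of the bar plays no role, and commutativity
has to be checked at one point only. Second, cutting up a wandering clopen
set produces as many dumbbells as we need over any given sequence
(Lemma~\ref{many}). Neither observation refers to the way in which one
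dumbbell lies over another.

Several ingredients come from earlier work. Approximation by eventually
periodic walks is used in \cite{Kw} and \cite{BD}. Proving uniqueness from a
lifting property by back-and-forth is the scheme of \cite{AGW} and of
projective Fra\"iss\'e theory \cite{IS}. The fact that a map onto a finite
spiral is determined by very little data appears, case by case, in \cite{AGW}
and \cite{Kw}; these are the closest precursors of Lemma~\ref{free}. Taking
subshifts as the basic objects is the viewpoint of \cite{Ho}, \cite{Do} and
\cite{DMT}. Our contribution is the resulting proof of the lifting property,
Theorem~\ref{lift}. We use no result of these papers.

Section~2 shows that $S$ is comeager. Section~3 gives a criterion for
conjugacy, and Section~4 verifies it for $S$, which proves the Main Theorem.
In Section~5 the same argument yields the theorem of Bernardes and Darji on
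the space $\CX$ of all continuous self-maps of $X$.

\section{Approximation by Dumbbells}

Fix a compatible metric $d$ on $X$, and give $\CX$ and $\HX$ the uniform
metric $\tilde d$. Both spaces are completely metrizable, so the Baire
category theorem applies to them. We also use Brouwer's theorem that every
nonempty, compact, metrizable, zero-dimensional space without isolated points
is homeomorphic to $X$. In particular, a nonempty clopen subset of $X$ can be
cut into any finite number of nonempty clopen pieces.

The shift on sequences is denoted by $\sigma$, so $(\sigma y)_k=y_{k+1}$.
A \emph{walk} in a digraph is a sequence $(\omega_k)_{k\in\Z}$ of vertices
such that every $\omega_k\to\omega_{k+1}$ is an edge. Let $\Omega_D$ be the
space of walks in a balanced dumbbell $D$, with the product topology.
Exactly one walk is at $v_1$ at time $0$. It traverses every edge of $D$ and
visits $v_1$ only once. We call its shifts the \emph{crossing walks}. Any
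other walk avoids the bar, so it runs periodically around one of the two
cycles and is a limit of crossing walks. Thus $\Omega_D$ consists of three
orbits of $\sigma$, and the orbit of crossing walks is dense.

\begin{thm}\label{approx}
Let $f\in\HX$, let $\q$ be a partition, and let $n$ be a positive multiple of
$|\q|!$. Then some $g\in\HX$ has a $g$-regular partition of weight $n$
refining $\q$ and satisfies
$$
\tilde d(f,g)\le\mesh(\q)+\max_{a\in\q}\diam f(a).
$$
\end{thm}

\begin{proof}
Put $N=|\q|$. For each vertex $a$ of $\gr(f,\q)$ choose a successor
$\alpha(a)$ and a predecessor $\beta(a)$, and consider the walk
$$
y^a=(\ldots,\beta^2(a),\beta(a),a,\alpha(a),\alpha^2(a),\ldots),
\qquad y^a_0=a.
$$
Since $\alpha$ and $\beta$ are self-maps of a set with $N$ elements,
$\alpha^{k+n}=\alpha^k$ and $\beta^{k+n}=\beta^k$ for $k\ge N$. Let $D$ be
the balanced dumbbell with plate weight $n$ and $2N+1$ bar vertices, and let
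$z$ be the crossing walk that is on the bar at the times $|k|\le N$. Then
$c_a(z_k)=y^a_k$ is a well defined map $c_a$ from $D$ to $\gr(f,\q)$ which
takes edges to edges.

Let $F$ be a disjoint copy of the finite set of periodic walks in $D$, and
put
$$
Y=\q\times(\Omega_D\sqcup F)\times X,\qquad
T(a,\omega,x)=(a,\sigma\omega,x).
$$
Partition the Cantor space $Y$ according to the value of $(a,\omega_0)$.
The digraph of $T$ on this partition $\rr$ consists of $N$ copies of $D$.
The clopen sets $\{a\}\times\{\omega\}\times X$ with $\omega\in F$ provide
left and right loops, so $\rr$ is $T$-regular of weight $n$.

Give the point $(a,\omega,x)$ the color $c_a(\omega_0)\in\q$. Every color
occurs, because $c_a(z_0)=a$. By Brouwer's theorem there is a homeomorphism
$\kappa:Y\to X$ which, for each $b\in\q$, maps the points of color $b$ onto
$b$. Let $g=\kappa T\kappa^{-1}$. The partition $\kappa(\rr)$ is $g$-regular
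of weight $n$ and refines $\q$. If $x\in b$ and $g(x)\in b'$, with
$b,b'\in\q$, then $b\to b'$ is the image of an edge under some $c_a$. Hence
$f(b)$ meets $b'$, and $d(f(x),g(x))\le\diam f(b)+\diam b'$.
\end{proof}

\begin{thm}\label{comeager}
The set $S$ is a dense $G_\delta$ in $\HX$ and is invariant under
conjugation.
\end{thm}

\begin{proof}
Let $S_m$ be the set of homeomorphisms that satisfy (P) for a given $m$.
Theorem~\ref{approx}, with $\q$ fine and $n=(m|\q|)!$, shows that $S_m$ is
dense. For a clopen set $a$, the map $h\mapsto h(a)$ is locally constant on
$\HX$. Membership of $h$ in $S_m$ is witnessed by the images of finitely many
clopen sets, namely the members of the partition and the first iterates of
the loops. So $S_m$ is open, and $S=\bigcap_m S_m$ is a dense $G_\delta$.

If $\kappa\in\HX$ and $\p$ is $h$-regular, then $\kappa(\p)$ is
$\kappa h\kappa^{-1}$-regular of the same weight. If $h\in S$, we apply (P)
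to a large multiple of $m$ and use the uniform continuity of $\kappa$ to get
$\kappa h\kappa^{-1}\in S_m$.
\end{proof}

\section{Codings and the Conjugacy Relation}

A \emph{subshift} is a nonempty closed shift-invariant subset of $A^{\Z}$,
where $A$ is finite. A \emph{morphism} between subshifts is a continuous map
commuting with $\sigma$. A \emph{coding} of $h\in\HX$ is a continuous map
$\varphi:X\to A^{\Z}$ with $\varphi h=\sigma\varphi$.

Each partition $\p$ gives a coding $\pi_\p$, the \emph{itinerary map}, where
$\pi_\p(x)_k$ is the member of $\p$ containing $h^k(x)$. We write $\Sigma_\p$
for its image. Every coding $\varphi$ factors through $\pi_\p$ once the mesh
of $\p$ is small enough. Indeed, $x\mapsto\varphi(x)_0$ is then constant on
the members of $\p$, and relabeling symbols gives a surjective morphism
\begin{equation}\label{factor}
\theta:\Sigma_\p\to\varphi(X)\quad\text{with}\quad\varphi=\theta\pi_\p .
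\end{equation}

Call a sequence $y$ \emph{$n$-tame} if $y_{k+n}=y_k$ for all but finitely
many $k$. It is then $n'$-tame for each positive multiple $n'$ of $n$.
A subshift is \emph{tame} if it is a union of finitely many orbits and, for
some $n$, all its points are $n$-tame. We say that $h$ has the \emph{lifting
property} if, for every coding $\varphi$ of $h$ and every morphism $\rho$
from a tame subshift $\Sigma$ onto $\varphi(X)$, there is a coding $\psi$ of
$h$ with
$$
\psi(X)=\Sigma\qquad\text{and}\qquad\rho\psi=\varphi.
$$

\begin{thm}\label{conj}
Suppose that each of $f,g\in\HX$ has the lifting property and has partitions
$\p$ of arbitrarily small mesh for which $\Sigma_\p$ is tame. Then $f$ and
$g$ are conjugate.
\end{thm}

\begin{proof}
We construct codings $\varphi_i$ of $f$ and $\psi_i$ of $g$ with
$\varphi_i(X)=\psi_i(X)$ such that the compact sets
$$
K_i=\{(x,x')\in X\times X:\varphi_i(x)=\psi_i(x')\}
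$$
decrease. Start with constant codings $\varphi_0=\psi_0$. For odd $i$, let
$\varphi_i$ be the itinerary map of $f$ for a partition of mesh less than
$1/i$, chosen so that its image is tame and $\varphi_{i-1}=\theta\varphi_i$
as in \eqref{factor}. The lifting property of $g$ gives $\psi_i$ with the
same image as $\varphi_i$ and with $\psi_{i-1}=\theta\psi_i$. Hence
$K_i\subset K_{i-1}$. For even $i$, exchange the roles of $f$ and $g$.

Each $K_i$ projects onto both factors and is mapped into itself by
$f\times g$. By compactness the same holds for $K=\bigcap_iK_i$. The fibers
of $\varphi_i$ for odd $i$, and of $\psi_i$ for even $i>0$, have diameter
less than $1/i$. So either coordinate of a point of $K$ determines the other.
Thus the compact set $K$ is the graph of a homeomorphism $\kappa$, and its
invariance says that $\kappa f=g\kappa$.
\end{proof}

\section{The Comeager Conjugacy Class}

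We begin with the freeness of dumbbells.

\begin{lem}\label{free}
Let $z$ be a crossing walk of a balanced dumbbell $D$ with plate weight $n$,
and let $y$ be an $n$-tame point of a subshift $\Sigma$. Then there is a
morphism $\Phi:\Omega_D\to\Sigma$ with $\Phi(z)=y$.
\end{lem}

\begin{proof}
After shifting $z$ and $y$ equally, we may assume that $z_0=v_1$. Choose $L$
larger than the length of the bar and such that $y$ is $n$-periodic on each
of the rays $k>L$ and $k<-L$. We claim that the block $z_{k-L}\cdots z_{k+L}$
determines $y_k$. If the block contains $v_1$, the position of $v_1$ reveals
$k$. If it does not, then $|k|>L$, and the cycle vertex $z_k$ reveals the
sign of $k$ and its residue modulo $n$. This proves the claim.

Since $z$ has a dense orbit, every block of every walk occurs in $z$. The
claim therefore defines a sliding block code $\Phi$ on $\Omega_D$ with
$\Phi(z)=y$. Its image is the orbit closure of $y$, which lies in $\Sigma$.
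\end{proof}

Now fix $h\in S$. By (P), it has regular partitions of arbitrarily small mesh
whose weight is divisible by any prescribed integer. Let $\p$ be $h$-regular.
We say that a point \emph{crosses} a component $D$ of $\gr(h,\p)$ if its
itinerary is a crossing walk of $D$. Since the points of $v_1$ all have the
same itinerary, we have the following facts.
\begin{itemize}
\item[(a)] The sets $h^k(v_1)$, $k\in\Z$, are pairwise disjoint and consist
of points crossing $D$. Every vertex of $D$ contains one of these sets.
\item[(b)] $\Sigma_\p$ is the disjoint union of the subshifts $\Omega_D$,
because it is closed, invariant and contains a crossing walk of each $D$.
In particular, $\Sigma_\p$ is tame.
\item[(c)] Every fiber of $\pi_\p:X\to\Sigma_\p$ has nonempty interior.
Indeed, $\pi_\p$ is constant on $v_1$, on a left loop and on a right loop,
and its three values there represent the three orbits of $\Omega_D$.
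\end{itemize}
In (c) we used that a point of a left loop is in $u_1$ at all times divisible
by the weight, so that its itinerary is the periodic walk through $u_1$, and
similarly on the right.

\begin{lem}\label{many}
Let $\varphi$ be a coding of $h$, let $y\in\varphi(X)$ and let $r\in\N$.
For every $h$-regular partition $\rr$ of sufficiently small mesh, at least
$r$ components of $\gr(h,\rr)$ are crossed by points of $\varphi^{-1}(y)$.
\end{lem}

\begin{proof}
By \eqref{factor} and (c), the set $\varphi^{-1}(y)$ has nonempty interior,
so it contains a member of some regular partition. By (a), it contains a
nonempty clopen set $W$ which no orbit visits twice. Cut $W$ into $r$
nonempty clopen pieces. If the mesh of $\rr$ is small, each piece contains a
member of $\rr$, and so, by (a), a point crossing some component. These $r$
components are distinct. Otherwise an orbit crossing one of them, which
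visits all its vertices, would meet two pieces of $W$.
\end{proof}

\begin{thm}\label{lift}
Every $h\in S$ has the lifting property.
\end{thm}

\begin{proof}
Let $\varphi$ be a coding of $h$, and let $\rho$ be a morphism from a tame
subshift $\Sigma$ onto $\varphi(X)$. Say that $\Sigma$ is the union of the
orbits of $y^1,\ldots,y^r$ and that its points are $n$-tame. Choose an
$h$-regular partition $\rr$, of weight divisible by $n$, so fine that
$\varphi=\theta\pi_\rr$ as in \eqref{factor} and that Lemma~\ref{many}
applies to $r$ and each of $\rho(y^1),\ldots,\rho(y^r)$.

For each component $D$ of $\gr(h,\rr)$ we choose a crossing walk $z^D$ and a
point $y^D\in\Sigma$ with
\begin{equation}\label{point}
\rho(y^D)=\theta(z^D).
\end{equation}
Lemma~\ref{many} lets us first pick, one after another, distinct components
$D_1,\ldots,D_r$ for which this is possible with $y^{D_i}=y^i$. For the other
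components we take any crossing walk and use the surjectivity of $\rho$.

By Lemma~\ref{free} and (b), there is a morphism $\Phi:\Sigma_\rr\to\Sigma$
with $\Phi(z^D)=y^D$ for all $D$. It is onto, because its image contains
every $y^i$. By \eqref{point}, the morphisms $\rho\Phi$ and $\theta$ agree at
each $z^D$. The union of the orbits of these points is dense, so
$\rho\Phi=\theta$. Hence $\psi=\Phi\pi_\rr$ is the required coding.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{comeager}, $S$ is nonempty, comeager and invariant under
conjugation. By (b) and Theorem~\ref{lift}, any two of its elements satisfy
the hypotheses of Theorem~\ref{conj}, and so they are conjugate.
\end{proof}

\section{Continuous Maps}

A \emph{balloon of type $(n,n)$} is a digraph with $2n$ vertices of the form
$$
v_1\to\cdots\to v_n\to w_1\to\cdots\to w_n\to w_1 .
$$
For $f\in\CX$, such a component of $\gr(f,\p)$ is \emph{strict} if none of
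its vertices is contained in $f(X)$. This restates the definition in
\cite{BD}, which requires the inclusions $f(v_i)\subset v_{i+1}$,
$f(w_i)\subset w_{i+1}$ for $i<n$, and $f(v_n)\cup f(w_n)\subset w_1$ to be
proper. In this section, $\p$ is called \emph{$f$-regular of weight $n$} if
all components of $\gr(f,\p)$ are strict balloons of type $(n,n)$.

\begin{thm}[{\cite[Theorem 5.1]{BD}}]
Let $S'$ consist of those $f\in\CX$ which satisfy {\rm (P)} with this meaning
of regularity. Then $S'$ is comeager in $\CX$ and is a single orbit for
conjugation by $\HX$.
\end{thm}

\begin{proof}
We first prove Theorem~\ref{approx} for $f\in\CX$. Choose $\alpha$ as before.
Let $B$ be the balloon of type $(n,n)$ and $\tau$ its successor map. The
formula $c_a(\tau^k v_1)=\alpha^k(a)$, $k\ge0$, defines a map
$c_a:B\to\gr(f,\q)$ taking edges to edges. Fix $x_0\in X$ and put
$$
Y=\q\times B\times X,\qquad T(a,v,x)=(a,\tau v,x_0).
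$$
The map $T$ has finite range, so the partition of $Y$ by the value of $(a,v)$
is $T$-regular of weight $n$. Color $(a,v,x)$ by $c_a(v)$ and transfer $T$ to
$X$ as before. Regularity of a given partition is an open condition on $f$,
since a small perturbation preserves $\gr(f,\p)$ and keeps a given point
outside the range. As in Theorem~\ref{comeager}, it follows that $S'$ is a
dense $G_\delta$ and is invariant under conjugation.

To prove that any two elements of $S'$ are conjugate, index all sequences by
$k\ge0$, take orbits and invariance in the forward sense, and call $y$
\emph{$n$-tame} if $y_{k+n}=y_k$ for all $k\ge n$. The proof of
Theorem~\ref{conj} never inverts $f$ or $g$, so it remains valid. Define the
\emph{crossing walk} of a balloon $B$ to be the walk $z$ starting at $v_1$.
The points crossing $B$ are then the points of $v_1$. The space $\Omega_B$ is
the finite orbit of $z$, so (b) holds. It remains to check the two lemmas.

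For Lemma~\ref{free}, put $\Phi(\sigma^kz)=\sigma^ky$. This is well defined,
because $\sigma^jz=\sigma^kz$ with $j\ne k$ forces $j,k\ge n$ and
$j\equiv k\pmod n$.

For Lemma~\ref{many}, note that the itinerary map of a regular partition is
constant on each member. By \eqref{factor}, $\varphi^{-1}(y)$ contains such a
member. By strictness, it contains a nonempty clopen set $W$ disjoint from
the closed set $f(X)$. If the mesh of the regular partition $\rr$ is small,
then $W$ contains at least $r$ members of $\rr$. These have no incoming
edges, so they are the initial vertices of distinct balloons.

The proof of Theorem~\ref{lift} now applies word for word, and
Theorem~\ref{conj} gives the conjugacy.
\end{proof}

\end{document}
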